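\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\ueq}{\mathrel{\dot=}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title[L-space twisted torus knots]{The L-space twisted torus knots via Floer simple twisting circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K10, 57K18}
\keywords{L-space knot, twisted torus knot, Dehn surgery, twist family, Euclidean algorithm}

\begin{document}

\begin{abstract}
Let $T(p,q;r,s)$ be the knot obtained from the torus knot $T(p,q)$ by $s$ full twists on $r$ adjacent strands. For all $p$ and $q$, all $2\le r\le p+q$, and both signs of $s$, we determine when this knot or its mirror image is an L-space knot. This answers a question of Vafaee. The criterion is a finite system of inequalities on the semigroup generated by $p$ and $q$. For $r<\min(p,q)$ and $|s|\ge2$ we solve the system and obtain three families, indexed by the steps of the Euclidean algorithm on $(p,q)$. For larger $r$ we find that L-space surgeries are abundant. The same criterion applies to any twist family of linking number at least two that contains two non-consecutive L-space knots.
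\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p>q\ge2$ be coprime, let $2\le r\le p+q$, and let $s\in\Z$. View a Heegaard torus $F\subset S^3$ as a square with opposite sides glued, the sides being the two meridian curves $\alpha$ and $\beta$. Draw the positive torus knot $T(p,q)$ on $F$ as a straight line. Let $\gamma$ be a segment in the interior of the square that crosses $r$ strands, and let $C$ be the boundary of a disc $\gamma\times[-1,1]$ perpendicular to $F$. Dean's \emph{twisted torus knot} $T(p,q;r,s)$ is the image of $T(p,q)$ after $-1/s$ surgery on $C$~\cite{Dean}. For $r\le p$ it is the closure of the braid
\[
(\sigma_1\cdots\sigma_{p-1})^q(\sigma_1\cdots\sigma_{r-1})^{rs}.
\]
We call a knot an \emph{L-space knot} if some positive surgery on it is an L-space. Thus a knot has a nontrivial L-space surgery exactly when it or its mirror is an L-space knot.

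The question of which twisted torus knots are L-space knots has been answered for several families. Vafaee~\cite{Vafaee} settled the case $p\equiv\pm1\pmod q$, $r<q$, $s>0$ with genus-one Heegaard diagrams, and raised the problem for the remaining pairs $(p,q)$. Motegi~\cite{Motegi} used Seifert surgeries to produce further L-space families, including ones with $r=p\pm q$. In the other direction, Morton~\cite{Morton}, Adnan and Park~\cite{AdnanPark,AdnanPark3}, and Bryant~\cite{Bryant} computed Alexander polynomials and found families that violate the condition of Ozsv\'ath and Szab\'o~\cite{OSlens} on the coefficients.

In this paper we solve the problem in general. Like Bryant, we study the link $T(p,q)\cup C$ and treat all $s$ at once, but we fill the two components in the opposite order. After $pq$ surgery on the torus knot, $C$ becomes a connected sum of two simple knots in lens spaces. A theorem of J.~and S.~Rasmussen~\cite{RR} then finds the L-space surgeries on $C$ from a torsion invariant. That theorem was applied to twist families by Baker and Motegi~\cite{BakerMotegi}, who studied the limit $s\to\pm\infty$. Chen, Zemke, and Zhou~\cite{CZZ} give a different method, which computes knot Floer complexes in twist families coming from L-space links. We do not use it.

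\subsection*{Notation}
Let $g=(p-1)(q-1)/2$ be the genus of $T(p,q)$, and let $\Gamma=\{ap+bq: a,b\ge0\}$. The \emph{counting function} is
\begin{equation}\label{eq:h}
h(n)=\#\bigl(\Gamma\cap(n-r,n]\bigr),\qquad n\in\Z .
\end{equation}
It equals $0$ for $n<0$, and it equals $r$ for $n\ge N_0$, where
\begin{equation}\label{eq:N0}
N_0=2g+r-1 .
\end{equation}
Write the Euclidean algorithm on $(p,q)$ as
\[
\rho_{-1}=p,\qquad \rho_0=q,\qquad \rho_{i-1}=a_i\rho_i+\rho_{i+1}\quad(0\le i\le \ell),
\]
with $\rho_\ell=1$ and $\rho_{\ell+1}=0$. We call $\rho_0,\dots,\rho_\ell$ the \emph{remainders}. The \emph{weight} of an integer $x\ge0$ is defined by
\[
\wt0=0,\qquad \wt x=1+\bigl\lVert\min\nolimits_{0\le i\le\ell}|x-\rho_i|\bigr\rVert\quad(x>0).
\]
That is, we repeatedly replace $x$ by its distance to the nearest remainder and count the steps needed to reach $0$. Finally, let $r_p$ and $r_q$ be the distances from $r$ to $p\Z$ and $q\Z$, and set
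\[
A=\begin{cases}\wt r,& r\le p,\\ \wt{r-p}+\wt{r-q}-\wt{p+q-r}+2,& r>p,\end{cases}
\qquad B=A-\wt{r_p}-\wt{r_q}.
\]

\subsection*{Main results}
The first theorem decides the question for every twisted torus knot.

\begin{theorem}\label{thm:main}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] $T(p,q;r,m)$ is an L-space knot if and only if
\[
h(n)-h(n+kr)\le \frac km+1\qquad\text{for all $n\in\Z$ and $k\ge1$.}
\]
\item[(b)] $T(p,q;r,-m)$ is an L-space knot if and only if
\[
h(n+kr)-h(n)\le \frac km+1\qquad\text{for all $n\in\Z$ and $k\ge1$.}
\]
\item[(c)] The mirror of $T(p,q;r,-m)$ is an L-space knot if and only if
\[
h(n+kr)-h(n)\ge \frac km-1\qquad\text{whenever $0\le n<n+kr<N_0$.}
\]
\end{enumerate}
The mirror of $T(p,q;r,m)$ is never an L-space knot.
\end{theorem}

Since $h$ is constant on either side of $[0,N_0)$, each condition is a finite check. When $r<q$ and $|s|\ge2$ the solutions form a short list.

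\begin{theorem}\label{thm:list}
Let $r<q$ and $|s|\ge2$. Then $T(p,q;r,s)$ has a nontrivial L-space surgery if and only if one of the following holds:
\begin{enumerate}
\item[(1)] $r\in\{\rho_1,\ q-\rho_1,\ q-1\}$ and $s>0$;
\item[(2)] $r=\rho_i$ for some $1\le i<\ell$, and $|s|\le a_i+1$;
\item[(3)] $r=q-\rho_i$ for some $1\le i<\ell$, $s>0$, and either $s\le a_i+1$ or $a_0\le a_i$.
\end{enumerate}
\end{theorem}

For example, the remainders of $(160,47)$ are $47,19,9,1$, and $(a_0,a_1,a_2)=(3,2,2)$. Among the knots $T(160,47;r,s)$ with $r<47$ and $|s|\ge2$, the L-space knots are those with $r=9$ and $|s|\le3$, with $r=19$ and $s\ge-3$, with $r=38$ and $s\in\{2,3\}$, and with $r\in\{28,46\}$ and $s\ge2$. A single twist allows more values of $r$.

\begin{theorem}\label{thm:one}
Let $r<q$. Then $T(p,q;r,1)$ is an L-space knot if and only if $\wt{r_q}\le2$ and $h(n)-h(n+2r)\le3$ for all $n$. The second condition follows from the first if $p\equiv\pm1\pmod q$, or if $a_i\ge4$ for all $i\ge1$.
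\end{theorem}

For $p\equiv\pm1\pmod q$ and $s>0$, Theorems~\ref{thm:list} and~\ref{thm:one} recover Vafaee's classification. For arbitrary $r$, most of the answer is carried by the two integers $A$ and $B$.

\begin{theorem}\label{thm:AB}
Let $2\le r\le p+q$.
\begin{enumerate}
\item[(a)] The knot $T(p,q;r,s)$ has a nontrivial L-space surgery for every $s$ if $B\ge1$, for all $s>0$ and all $s\ll0$ if $B\ge0$, and for $s=1$ if $B\ge-1$.
\item[(b)] If $B\le-1$, its mirror is not an L-space knot for any $s$. It has no nontrivial L-space surgery if $B\le-2$ and $|s|\ge2$, or if $B\le-3$ and $s\ne0$.
\item[(c)] For $s\le-2$, it is an L-space knot if and only if $r=q$ and $q|s|\le p+1$, or $r=\rho_i$ for some $1\le i<\ell$ and $|s|\le a_i+1$. If it is an L-space knot for $s=-1$, then $A\le2$.
\end{enumerate}
\end{theorem}

In the range $p/2\le r\le p$, increasing $r$ by $q$ increases $B$ by $2$. So in this range Theorem~\ref{thm:AB} decides all $s>0$, apart from at most one $r$ in each residue class modulo $q$. The cases not covered by Theorems~\ref{thm:list}--\ref{thm:AB} are decided by Theorem~\ref{thm:main}, but we have not reduced them to a list.

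Theorem~\ref{thm:list} allows only $O(\log q)$ values of $r<q$. The situation for large $r$ is quite different.

\begin{corollary}\label{cor:many}
Suppose that $p/2\le r\le p$ and $\wt{p-r}<\lfloor r/q\rfloor$. This holds, for instance, whenever $(p+q^2)/2\le r\le p$. Then $T(p,q;r,s)$ has a nontrivial L-space surgery for every $s\in\Z$.
\end{corollary}

Our argument uses little about torus knots. Let $K\cup C$ be any link with $C$ unknotted, and let $K_s$ be the image of $K$ after $-1/s$ surgery on $C$. If $K$ is an L-space knot, define $h$ and $N_0$ by~\eqref{eq:h} and~\eqref{eq:N0}, using the genus and the formal semigroup of $K$ (Section~\ref{sec:knots}).

\begin{theorem}\label{thm:general}
Let $r=\lk(K,C)\ge2$. Suppose that $C$ is Floer simple in $S^3_N(K)$ for some integer $N\ge1$. This holds whenever $K_a$ and $K_b$ are L-space knots for some $a<0<b$. Then $K$ is an L-space knot,
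\begin{equation}\label{eq:alex}
\Delta_{K\cup C}(u,v)\ueq(1-u)\sum_{n\ge0}\ \sum_{0\le j<h(n)}u^nv^j ,
\end{equation}
and parts {\rm(a)}, {\rm(b)}, and {\rm(c)} of Theorem~\ref{thm:main} hold with $K_{\pm m}$ in place of $T(p,q;r,\pm m)$.
\end{theorem}

Here $\ueq$ is equality up to a unit. Thus $\Delta_K$ and the linking number determine which members of such a family are L-space knots. For $K=T(p,q)$ and $r<p$, the polynomial~\eqref{eq:alex} was computed in a different form in~\cite{Bryant}.

\subsection*{Outline}
Section~\ref{sec:prelim} recalls the facts we need about L-space knots and L-space intervals. In Section~\ref{sec:link} we find the L-space surgeries on $K\cup C$ with large framing on $K$. Section~\ref{sec:criterion} deduces Theorems~\ref{thm:general} and~\ref{thm:main}. Section~\ref{sec:counting} relates the counting function to the Euclidean algorithm, and Section~\ref{sec:lists} proves the remaining results. Section~\ref{sec:questions} lists some questions.

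\section{Background}\label{sec:prelim}

\subsection{L-space knots}\label{sec:knots}
Let $K$ be an L-space knot of genus $g$. Then $S^3_N(K)$ is an L-space for every positive integer $N\ge2g-1$~\cite{OSrational}. By~\cite{OSlens} we have $\tau(K)=g$ and
\[
\frac{\Delta_K(t)}{1-t}\ueq\sum_{n\in\Gamma}t^n
\]
for a set $\Gamma\subset\Z_{\ge0}$ that contains $0$ and all $n\ge2g$ but not $2g-1$. This set is the \emph{formal semigroup} of $K$. For $T(p,q)$ it is the semigroup generated by $p$ and $q$.

In any twist family with linking number $r\ge0$,
\begin{equation}\label{eq:tau}
\tau(K_{s+1})\le\tau(K_s)+\tfrac12r(r-1).
\end{equation}
This follows from~\cite[Theorem~1.1]{OStau}, applied to the annulus traced out by the twist in a blow-up of $S^3\times[0,1]$. For twisted torus knots there is a simpler reason: a full twist on $r$ parallel strands is produced by changing $r(r-1)/2$ negative crossings to positive ones. The crossing change inequality~\cite[Corollary~1.5]{OStau} then gives both~\eqref{eq:tau} and
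\begin{equation}\label{eq:tau2}
\tau\bigl(T(p,q;r,s+1)\bigr)\ge\tau\bigl(T(p,q;r,s)\bigr).
\end{equation}

\subsection{L-space intervals}
A knot in a rational homology sphere $Z$ is \emph{Floer simple} if its knot Floer homology $\widehat{HFK}$ is free of rank $|H_1(Z)|$.

Let $Y$ be a rational homology solid torus, and let $\cL(Y)$ be its set of L-space filling slopes. This set does not contain the homological longitude $l$. Fix a nonzero homomorphism $\phi\colon H_1(Y)\to\Z$. Expanded in the direction of $\phi$, the Turaev torsion is a series $\tor(Y)=\sum_{z\in H_1(Y)}c_z[z]$ with $c_z=0$ for $\phi(z)\ll0$ and $c_z=1$ for $\phi(z)\gg0$. Let $S$ be its support. We call a slope \emph{critical} if it is the slope of a class in $H_1(\partial Y)$, not necessarily primitive, whose image $d\in H_1(Y)$ satisfies
\[
\phi(d)>0\qquad\text{and}\qquad S+d\not\subset S .
\]

\begin{theorem}[{Rasmussen--Rasmussen~\cite[Sections~1, 3, and~4]{RR}}]\label{thm:RR}
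The core of a Dehn filling of $Y$ is Floer simple if and only if the filling slope is an interior point of $\cL(Y)$. If $|\cL(Y)|\ge2$, then every $c_z$ is $0$ or $1$, and either there are no critical slopes and $\cL(Y)$ is the complement of $l$, or $\cL(Y)$ is a closed interval whose endpoints are consecutive critical slopes.
\end{theorem}

We use the last statement in the following form. The slopes other than $l$ lie on a line. If $\sigma_0$ is an interior point of $\cL(Y)$, then $\sigma_0$ is not critical, and a slope $\sigma\ne l$ lies in $\cL(Y)$ exactly when no critical slope lies strictly between $\sigma_0$ and $\sigma$ on this line.

\section{Surgeries on the link $K\cup C$}\label{sec:link}

Throughout this section $C$ is unknotted and $r=\lk(K,C)\ge2$. We identify the first homology of the link exterior with $\Z^2$, so that the meridians of $K$ and $C$ are $u=(1,0)$ and $v=(0,1)$. Their longitudes are $(0,r)$ and $(r,0)$. We write $[\,\cdot\,]$ for the indicator of a condition.

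For an integer $N\ge1$, let $X_N$ be the exterior of $C$ in $S^3_N(K)$. For an integer $\sigma\ne0$, let $X^\sigma$ be the exterior of $K$ in $S^3_\sigma(C)$. Then
\begin{equation}\label{eq:fill}
X_N(\sigma)=X^\sigma(N),\qquad X_N(-1/s)=S^3_{N+r^2s}(K_s).
\end{equation}
We have $H_1(X_N)=\Z^2/(N,r)$ and $H_1(X^\sigma)=\Z^2/(r,\sigma)$, and the homological longitudes are $r^2/N$ and $r^2/\sigma$. The torsion of the link exterior is $\Delta=\Delta_{K\cup C}$. By the formula for gluing in a solid torus~\cite[Chapter~VII]{Turaev},
\begin{equation}\label{eq:torsion}
\tor(X_N)\ueq\frac{\Delta(u,v)}{1-u},\qquad \tor(X^\sigma)\ueq\frac{\Delta(u,v)}{1-v}.
\end{equation}

\subsection{Good framings}
Call $N$ \emph{good} if $C$ is Floer simple in $S^3_N(K)$. By Theorem~\ref{thm:RR}, this means that $\infty$ is an interior point of $\cL(X_N)$. Equivalently, $X_N(\sigma)$ is an L-space for all integers $\sigma$ with $|\sigma|$ large. If some $N$ is good, then $K$ is an L-space knot.

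\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item[(a)] For the link $T(p,q)\cup C$, the framing $pq$ is good.
\item[(b)] If $K_a$ and $K_b$ are L-space knots and $a<0<b$, then all large $N$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The framing that $F$ induces on $K=T(p,q)$ is $pq$. Hence $S^3_{pq}(K)$ is obtained by attaching a $2$-handle along $K$ to each of the two solid tori bounded by $F$, and gluing the resulting boundary spheres. This sphere meets $C$ in the two endpoints $z$ and $w$ of $\gamma$. The part of $C$ in each solid torus is a push-off of $\gamma$, and $\gamma$ misses $\alpha\cup\beta$. Therefore $C$ is the connected sum of the two knots with doubly pointed Heegaard diagrams $(F,\alpha,K,z,w)$ and $(F,K,\beta,z,w)$.

All three curves are straight lines, so in each diagram the number of generators is the order of the first homology of the lens space. Both knots are thus Floer simple. So is their sum, by the K\"unneth formula~\cite[Section~5]{OSrational}.

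(b) For large $N$, the set $\cL(X_N)$ contains $-1/b$ and $-1/a$, and $-1/b<r^2/N<-1/a$. An interval of slopes that contains these two points and misses $r^2/N$ has $\infty$ in its interior.
\end{proof}

For the rest of the section, assume that some framing is good.

\begin{lemma}\label{lem:alex}
All large $N$ are good, and $\Delta$ is given by~\eqref{eq:alex}.
\end{lemma}

\begin{proof}
Let $N_1$ be good, and let $\sigma$ be an integer with $|\sigma|$ large. Then $\cL(X^\sigma)$ contains $N_1$. It also contains $\infty$, since $X^\sigma(\infty)$ is a lens space. It misses $r^2/\sigma<1$, so it contains $[N_1,\infty]$. Hence every $N\ge N_1$ is good.

By the Torres conditions~\cite{Torres}, we may normalize $\Delta$ so that
\[
\Delta(1,v)=1+v+\dots+v^{r-1},\qquad \frac{\Delta(u,1)}{1-u}=(1+u+\dots+u^{r-1})\sum_{n\in\Gamma}u^n .
\]
Expand $\Delta/(1-u)=\sum c(n,j)u^nv^j$ in increasing powers of $u$. By the first identity there is an $R$ such that $c(n,j)=0$ for $n<-R$ and $c(n,j)=[0\le j<r]$ for $n>R$. By the second, $\sum_jc(n,j)=h(n)$.

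Take a good $N>2R$, and let $\phi(n,j)=rn-Nj$. By~\eqref{eq:torsion}, the coefficient of $\tor(X_N)$ at the class of $(n,j)$ is
\begin{equation}\label{eq:coef}
\sum_{e\in\Z}c(n+eN,\,j+er).
\end{equation}
For $|n|\le R$ this equals $c(n,j)+[j<0]$. By Theorem~\ref{thm:RR} it is $0$ or $1$. Since $\infty$ is not critical and $\phi(0,-1)>0$, we have $S+(0,-1)\subset S$, so it is nonincreasing in $j$. It therefore equals $[j<j_0]$ for some integer $j_0$, and summing $c(n,j)$ over $j$ gives $j_0=h(n)$. Thus $c(n,j)=[0\le j<h(n)]$ for all $n$.
\end{proof}

To detect mirrors of L-space knots we need small good framings as well.

\begin{lemma}\label{lem:small}
Every $N\ge N_0$ is good.
\end{lemma}

\begin{proof}
Let $\sigma$ be an integer such that $|\sigma|>2r^2$ and $\cL(X^\sigma)\supset[N_1,\infty]$, as above. It suffices to show that $\cL(X^\sigma)\supset[N_0,\infty]$. Since $r^2/\sigma<1\le N_0$, this follows if $X^\sigma$ has no critical slope in $(N_0,\infty)$.

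Let $\phi(n,j)=rj-\sigma n$, so that $\phi(v)>0$. By Lemma~\ref{lem:alex}, $\Delta$ is supported in the rectangle $[0,N_0]\times[0,r-1]$. Let $\phi_-$ and $\phi_+$ be the extreme values of $\phi$ on this rectangle. By~\eqref{eq:torsion}, the coefficients of $\tor(X^\sigma)$ satisfy $c_z=0$ when $\phi(z)<\phi_-$. When $\phi(z)\ge\phi_+$ they satisfy $c_{z+v}=c_z$, and hence $c_z=1$. So $S+d\not\subset S$ forces
\[
\phi(d)<\phi_+-\phi_-<|\sigma|N_0+r^2 .
\]
On the other hand, a boundary class with slope in $(N_0,\infty)$ has image $d=\pm(a,br)$, where $b\ge1$ and $a\ge bN_0+1$. For such a class,
\[
|\phi(d)|=|\sigma a-r^2b|\ge b\bigl(|\sigma|N_0-r^2\bigr)+|\sigma|>|\sigma|N_0+r^2 . \qedhere
\]
\end{proof}

\subsection{The L-space fillings of $X_N$}
For $N\ge N_0$ define $h_N\colon\Z\to\Z$ by
\[
h_N(n+eN)=h(n)+er\qquad(0\le n<N,\ e\in\Z).
\]
We call the intervals $[eN,(e+1)N)$ the \emph{blocks} of $h_N$.

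\begin{proposition}\label{prop:fill}
Let $N\ge N_0$ and $\sigma\in\mathbb Q$.
\begin{enumerate}
\item[(a)] If $\sigma<r^2/N$, then $X_N(\sigma)$ is an L-space if and only if $h_N(n+kr)-h_N(n)\ge k\sigma-1$ for all $n\in\Z$ and $k\ge1$.
\item[(b)] If $\sigma>r^2/N$, then $X_N(\sigma)$ is an L-space if and only if $h_N(n+kr)-h_N(n)\le k\sigma+1$ for all $n\in\Z$ and $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi(n,j)=rn-Nj$. Since $h=r$ on $[N,\infty)$, formula~\eqref{eq:coef} shows that the support $S$ of $\tor(X_N)$ is the image of $\{(n,j):j<h_N(n)\}$. By Lemma~\ref{lem:small}, $\infty$ is an interior point of $\cL(X_N)$.

The boundary classes with $\phi>0$ and slope less than $r^2/N$ have images $d=(kr,j)$, where $k\ge1$ and the slope is $j/k$. For these, $S+d\not\subset S$ exactly when
\[
j\ge h_N(n+kr)-h_N(n)+1\qquad\text{for some $n$.}
\]
So, for $\sigma<r^2/N$, there is a critical slope in $(-\infty,\sigma)$ exactly when $h_N(n+kr)-h_N(n)+1<k\sigma$ for some $n$ and $k$. This proves (a).

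The classes with $\phi>0$ and finite slope $j/k>r^2/N$ have images $d=(-kr,-j)$ with $k\ge1$. For these, $S+d\not\subset S$ exactly when $j\le h_N(n+kr)-h_N(n)-1$ for some $n$. Part (b) follows in the same way.
\end{proof}

\section{The L-space criterion}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:good}(b) and~\ref{lem:alex}, only the three criteria remain. By~\eqref{eq:fill}, $K_s$ is an L-space knot exactly when $X_N(-1/s)$ is an L-space for all large $N$.

\smallskip
(a) Apply Proposition~\ref{prop:fill}(a) with $\sigma=-1/m$. The inequality can fail only where $h_N(n+kr)<h_N(n)$. On the $e$-th block, $h_N$ takes values in $[er,(e+1)r]$, so then $n$ and $n+kr$ lie in the same block. Likewise $h(n+kr)<h(n)$ forces $0\le n<n+kr<N_0$. Hence the inequalities for $h_N$ are equivalent to those for $h$.

\smallskip
(b) Apply Proposition~\ref{prop:fill}(b) with $\sigma=1/m$ and $N$ large. We have $h_N=h$ on $[N_0-N,N)$, so the inequalities for $h_N$ and all large $N$ imply those for $h$.

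Conversely, assume the inequalities for $h$. If $kr\le N-N_0$, a translation by a multiple of $N$ moves both $n$ and $n+kr$ into $[N_0-N,N)$, and the inequality for $h_N$ follows. If $kr>N-N_0$, then
\[
h_N(n+kr)-h_N(n)\le r\Bigl(\frac{kr}N+2\Bigr),
\]
which is at most $k/m$ for all such $k$ once $N$ is large.

\smallskip
(c) Suppose that the mirror $J$ of $K_{-m}$ is an L-space knot. Then $\tau(K_{-m})=-g(J)$, and~\eqref{eq:tau} gives $2g(J)\le mr(r-1)-2g$. Therefore
\[
mr^2-N_0=mr(r-1)-2g+(m-1)r+1\ge 2g(J)+1 .
\]
It follows that $1/m<r^2/N_0$, and that $X_{N_0}(1/m)=-S^3_{mr^2-N_0}(J)$ is an L-space. Proposition~\ref{prop:fill}(a), restricted to the block $[0,N_0)$, gives the stated inequalities.

Conversely, assume these inequalities. Since $0\in\Gamma$ and $2g-1\notin\Gamma$, we have $h\ge1$ on $[0,r)$ and $h\le r-1$ on $[N_0-r,N_0)$. So a step of length $r$ that leaves a block increases $h_{N_0}$ by at least $2$. Suppose the progression $n,n+r,\dots,n+kr$ has $e$ such steps. They cut it into $e+1$ pieces, each inside one block, with $k-e$ steps in total. Hence
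\[
h_{N_0}(n+kr)-h_{N_0}(n)\ge\frac{k-e}m-(e+1)+2e=\frac km-1+e\Bigl(1-\frac1m\Bigr).
\]
Divide by $k$ and let $k\to\infty$. Since $e$ grows linearly with $k$, we get $r^2/N_0\ge1/m$, with strict inequality if $m\ge2$. For $m=1$, equality would give $2g=r^2-r+1$, which is odd. Thus $1/m<r^2/N_0$, and $X_{N_0}(1/m)$ is an L-space by Proposition~\ref{prop:fill}(a). This manifold is surgery on $K_{-m}$ with the negative slope $N_0-mr^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a), (b), and (c) follow from Lemma~\ref{lem:good}(a) and Theorem~\ref{thm:general}. By~\eqref{eq:tau2} we have $\tau(T(p,q;r,m))\ge g>0$, so the mirror of this knot is not an L-space knot.
\end{proof}

\section{The counting function and the Euclidean algorithm}\label{sec:counting}

We now compute the extreme values of the differences that occur in Theorem~\ref{thm:main}. The functions $f$ below measure the discrepancy of a rotation of the circle. For irrational rotations, Shallit and Vukusic~\cite{ShallitVukusic,Vukusic} determined when such functions take only two values. The remainders of the Euclidean algorithm also govern the fibering of simple knots, by work of Greene and Luecke~\cite{GreeneLuecke}.

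\subsection{Splitting into periodic parts}
In this subsection $p$ and $q$ are any coprime positive integers, in either order. Choose $p^*,q^*$ with $pp^*+qq^*=1$, write $\{\cdot\}$ for the fractional part, and put
\[
\nu(n)=1+\Bigl\lfloor\frac{np^*}q\Bigr\rfloor+\Bigl\lfloor\frac{nq^*}p\Bigr\rfloor
=1+\frac n{pq}-\Bigl\{\frac{np^*}q\Bigr\}-\Bigl\{\frac{nq^*}p\Bigr\}.
\]
By Popoviciu's formula~\cite[Chapter~1]{BeckRobins}, for $n\ge0$ this is the number of ways to write $n=ap+bq$ with $a,b\ge0$. The second expression gives $\nu(n)\le0$ for $n<0$, and also
\begin{equation}\label{eq:nu}
\nu(n+pq)=\nu(n)+1,\qquad \nu(-p-q-n)=-\nu(n).
\end{equation}
Hence $\nu(n)\ge0$ for $n>-p-q$, and $\nu$ is the indicator function of $\Gamma$ on $(-p-q,pq)$. For $x,y\ge0$ define
\[
H_x(n)=\sum_{i=0}^{x-1}\nu(n-i),\qquad G^{x,y}(n)=H_x(n)-H_x(n-y).
\]
Then
\begin{equation}\label{eq:split}
G^{x,y}=\frac{xy}{pq}+f_{p,q}^{x,y}+f_{q,p}^{x,y},
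\end{equation}
where
\[
f_{q,p}^{x,y}(n)=\sum_{i=0}^{x-1}\Bigl(\Bigl\{\frac{(n-i-y)p^*}q\Bigr\}-\Bigl\{\frac{(n-i)p^*}q\Bigr\}\Bigr)
\]
and $f_{p,q}^{x,y}$ is defined by exchanging $p$ and $q$. The number $f_{q,p}^{x,y}(n)$ depends only on $n$, $x$, $y$, and $p$ modulo $q$, so it makes sense for negative values of these too. Directly from the definition, $f=f_{q,p}$ satisfies
\begin{gather}
f^{x,y}=f^{y,x},\qquad f^{x+x',y}(n)=f^{x,y}(n)+f^{x',y}(n-x),\label{eq:add}\\
f^{x,p}(n)=\#\bigl(q\Z\cap(n-x,n]\bigr)-\frac xq\qquad(x\ge0),\label{eq:xp}
\end{gather}
and $f_{q,-p}^{x,y}(n)=-f_{q,p}^{x,y}(n-p)$. In particular, \emph{changing the sign of any one of $x$, $y$, $p$ replaces $f_{q,p}^{x,y}$ by a translate of its negative}.

Write
\[
M_{q,p}(x,y)=\max f_{q,p}^{x,y},\qquad W_{q,p}(x,y)=\max f_{q,p}^{x,y}-\min f_{q,p}^{x,y}.
\]
Both are subadditive in each of $x$ and $y$, and $W_{q,p}$ is even in each. Let $A_{p,q}(x,y)$ and $B_{p,q}(x,y)$ be the maximum and minimum of $G^{x,y}$. By~\eqref{eq:split} and the Chinese remainder theorem,
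\begin{equation}\label{eq:AB}
A_{p,q}=\frac{xy}{pq}+M_{p,q}+M_{q,p},\qquad B_{p,q}=A_{p,q}-W_{p,q}-W_{q,p}.
\end{equation}
Finally, define
\begin{equation}\label{eq:E}
E_{p,q}=A_{p,q}-W_{p,q}=\frac{xy}{pq}+\min f_{p,q}^{x,y}+\max f_{q,p}^{x,y}.
\end{equation}

\begin{lemma}\label{lem:E}
Let $x,y\ge0$.
\begin{enumerate}
\item[(a)] $E_{p,q}\ge0$. Hence $W_{p,q}$ and $W_{q,p}$ both lie between $-B_{p,q}$ and $A_{p,q}$.
\item[(b)] Suppose that $E_{p,q}=0$ and that $n\in[x-p-q,\,y)$ minimizes $f_{p,q}^{x,y}$. Then $H_x(n)=0$, and $n$ maximizes $f_{q,p}^{x,y}$.
\item[(c)] If $f_{q,p}^{x,y}$ attains its maximum in $[x+y-p-q,\,0)$, then $E_{p,q}=0$. In particular, $E_{p,q}=0$ if $x+y\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in[x-p-q,y)$ we have $H_x(n)\ge0\ge H_x(n-y)$. If such an $n$ minimizes $f_{p,q}^{x,y}$, then
\[
0\le H_x(n)\le G^{x,y}(n)=\frac{xy}{pq}+\min f_{p,q}^{x,y}+f_{q,p}^{x,y}(n)\le E_{p,q}.
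\]
This proves (b). For (a) we may assume $x\le y$, and then the interval contains a full period of $f_{p,q}^{x,y}$, so such an $n$ exists. The second claim in (a) follows from~\eqref{eq:AB} and the symmetry in $p$ and $q$.

For (c), note that $G^{x,y}$ vanishes on $[x+y-p-q,0)$. If $n$ lies there and maximizes $f_{q,p}^{x,y}$, then $E_{p,q}\le G^{x,y}(n)=0$. When $x+y\le p$, the interval contains a full period of $f_{q,p}^{x,y}$.
\end{proof}

The next lemma plays the part of the recursion for the correction terms of lens spaces~\cite{OSabs}.

\begin{lemma}\label{lem:step}
Let $p>q$ and $x,y\ge0$. Then $A_{p,q}(x,y)\le A_{p-q,q}(x,y)$. If $x+y\le p$, then $W_{p,q}(x,y)=A_{p,q}(x,y)=A_{p-q,q}(x,y)$.
\end{lemma}

\begin{proof}
Put $t=p-q$. Since $q\equiv-t\pmod p$ and $p\equiv q\pmod t$, formula~\eqref{eq:E} gives
\[
M_{p,q}=-\min f_{p,t}^{x,y}=\frac{xy}{pt}+M_{t,q}-E_{p,t}.
\]
Also $M_{q,p}=M_{q,t}$ and $\frac1{pq}+\frac1{pt}=\frac1{tq}$. Hence $A_{p,q}=A_{t,q}-E_{p,t}$. Now apply Lemma~\ref{lem:E} to the pairs $(p,t)$ and $(p,q)$.
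\end{proof}

\subsection{The integers $A$ and $B$}
We return to the notation of the introduction.

\begin{proposition}\label{prop:weight}
For $2\le r\le p+q$ we have $A_{p,q}(r,r)=A$ and $B_{p,q}(r,r)=B$. If $r<q$, then $B=-\wt{r_q}$.
\end{proposition}

\begin{proof}
We first show, for all coprime $p>q\ge1$, that
\begin{equation}\label{eq:claim}
A_{p,q}(x,x)=\wt x\qquad(0\le x\le p).
\end{equation}
We use induction on $q$. By Lemma~\ref{lem:E}(c), $E_{p,q}(x,p-x)=0$. Thus
\[
M_{p,q}(x,x)=-\min f_{p,q}^{x,p-x}=\frac{x(p-x)}{pq}+M_{q,p}(x,p-x),
\]
and so
\begin{equation}\label{eq:star}
A_{p,q}(x,x)=\frac xq+M_{q,p}(x,p-x)+M_{q,p}(x,x).
\end{equation}
If $x\ge q$, then replacing $x$ by $x-q$ lowers both sides of~\eqref{eq:claim} by $1$. We may therefore assume $0<x<q$; in particular, the case $q=1$ is finished. The right side of~\eqref{eq:star} depends on $p$ only modulo $q$, so we may also assume $p=q+\rho$, where $\rho=\rho_1$.

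Let $\wt\cdot'$ be the weight for the pair $(q,\rho)$. It agrees with $\wt\cdot$ on $[0,p/2]$, since no point of this interval is nearer to $q$ than to $\rho$. Lemma~\ref{lem:step} and the inductive hypothesis give
\begin{equation}\label{eq:half}
W_{p,q}(z,z)=A_{p,q}(z,z)=A_{q,\rho}(z,z)=\wt z'=\wt z\qquad(0\le z\le p/2).
\end{equation}
This settles the case $x\le p/2$.

Now let $p/2<x<q$ and $x'=q-x$, so that $x'<q/2$ and $\wt x=1+\wt{x'}$. By Lemma~\ref{lem:E}(a), and by~\eqref{eq:half} with $z=p-x=\rho+x'$,
\begin{equation}\label{eq:lower}
A_{p,q}(x,x)\ge W_{p,q}(x,x)=W_{p,q}(z,z)=\wt{\rho+x'}'=1+\wt{x'}.
\end{equation}
For the reverse inequality, subadditivity and~\eqref{eq:xp} give $M_{q,p}(x,p-x)\le1-x/q+M_{q,p}(x,-x)$. So by~\eqref{eq:star}, Lemma~\ref{lem:step}, and the inductive hypothesis,
\[
A_{p,q}(x,x)\le1+W_{q,p}(x,x)=1+W_{q,\rho}(x',x')=1+A_{q,\rho}(x',x')=1+\wt{x'}.
\]
This proves~\eqref{eq:claim}.

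Next let $p<r\le p+q$. By~\eqref{eq:AB}, the function $a(x)=A_{p,q}(x,x)$ is the sum of $x^2/pq$, an even function of period $p$, and an even function of period $q$. Hence
\[
a(r)+a(p+q-r)-a(r-p)-a(r-q)=2,
\]
and~\eqref{eq:claim} gives $a(r)=A$ in this case too.

Since $2r_p\le p$ and $2r_q\le q$, Lemma~\ref{lem:step} and~\eqref{eq:claim}, applied to $(p,q)$ and $(q,\rho_1)$, give
\begin{equation}\label{eq:W}
W_{p,q}(r,r)=\wt{r_p},\qquad W_{q,p}(r,r)=\wt{r_q}.
\end{equation}
So $B_{p,q}(r,r)=B$ by~\eqref{eq:AB}.

Finally, let $r<q$. We must show that $W_{p,q}(r,r)=A$. If $2r\le p$, this is Lemma~\ref{lem:step}. Otherwise $p=q+\rho_1$, and it is contained in~\eqref{eq:lower}.
\end{proof}

\subsection{The remainders}

\begin{lemma}\label{lem:rem}
Let $1\le i<\ell$, and write $x=\rho_i$, $Q=\rho_{i-1}$, and $a=a_i$.
\begin{enumerate}
\item[(a)] $A_{p,q}(x,y)\le1$ for $0\le y\le Q$, and $A_{p,q}(x,(a+1)x)=2$.
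\item[(b)] $A_{p,q}(x,kx)\le1+k/(a+1)$ for all $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $ax<Q<(a+1)x$. Put $P=Q+x$. For the pair $(P,Q)$ we have $G^{x,y}(n)=G^{P,y}(n)-G^{Q,y}(n-x)$. By~\eqref{eq:split} and~\eqref{eq:xp}, the two terms count the multiples of $Q$ and of $P$, respectively, in intervals of length $y$. Repeated subtraction takes $(p,q)$ to $(P,Q)$, and every earlier pair has larger entry at least $P+Q$. So Lemma~\ref{lem:step} and the Chinese remainder theorem give
\[
A_{p,q}(x,y)\le A_{P,Q}(x,y)=\lceil y/Q\rceil-\lfloor y/P\rfloor,
\]
with equality if $x+y\le P+Q$. Part (a) follows, since $Q<(a+1)x<P$.

For (b), put $j=\lceil kx/Q\rceil-1$, $j'=\lfloor kx/P\rfloor+1$, and $e=j-j'$. Then $A_{p,q}(x,kx)\le e+2$, so we may assume $e\ge0$. We have
\[
jQ<kx<j'(Q+x).
\]
Hence $j'x>eQ$, which gives $j'\ge ea+1$. Therefore
\[
k\ge ja+1\ge(e+ea+1)a+1=(ea+1)(a+1)\ge(e+1)(a+1). \qedhere
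\]
\end{proof}

\begin{lemma}\label{lem:range}
For all $y$ and all $1\le i\le\ell$ we have $W_{q,p}(\rho_i,y)\le2$. Moreover, $W_{q,p}(x,y)\le1$ if $x\equiv\pm1$ or $x\equiv\pm p\pmod q$.
\end{lemma}

\begin{proof}
Let $\theta=p^*/q$. Up to an additive constant, $f_{q,p}^{x,y}(n)$ is the number of points of $X=\{0,\theta,\dots,(x-1)\theta\}+\Z$ in a half-open interval of length $\{y\theta\}$ whose position depends on $n$. This gives the bound for $x\equiv\pm1$. The bound for $x\equiv\pm p$ follows from~\eqref{eq:add} and~\eqref{eq:xp}.

Now let $x=\rho_i$. We have $\pm\theta\equiv[0;a_\ell,\dots,a_1]\pmod1$, and the convergents of this continued fraction have denominators $\rho_\ell,\dots,\rho_0$. By the standard properties of convergents, $x\theta=b+\eta$, where $b$ is an integer prime to $x$, $|\eta|\le1/x$, and any two points of $X$ are at distance at least $|\eta|$.

The points $j\theta=jb/x+j\eta/x$, $0\le j<x$, are in the same cyclic order as the points $jb/x$. So the total length of $e$ consecutive gaps of $X$ is $e/x+d\eta/x$, where $|d|<x$ and $db\equiv e\pmod x$. Two such totals differ by at most $|\eta|$. It follows that $e+1$ consecutive gaps are never longer in total than $e+2$ consecutive gaps. Hence two half-open intervals of equal length cannot contain exactly $e$ and at least $e+3$ points of $X$, respectively.
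\end{proof}

\section{The L-space twisted torus knots}\label{sec:lists}

Since $r\le p+q$, we have $pq\ge N_0$ and $H_r=h$ on $[0,pq)$. By~\eqref{eq:nu}, therefore, $H_r=h_{pq}$. Write
\[
D_k=-B_{p,q}(r,kr)=W_{q,p}(r,kr)-E_{p,q}(r,kr).
\]
We will use three consequences.
\begin{enumerate}
\item[(I)] As in the proof of Theorem~\ref{thm:general}, the negative values of $G^{r,kr}$ are exactly the negative values of $h(n+kr)-h(n)$. So for $s>0$, the knot $T(p,q;r,s)$ is an L-space knot if and only if $D_k\le1+k/s$ for all $k\ge1$.
\item[(II)] If $0\le n<n+kr<N_0$, then $h(n+kr)-h(n)\ge kB$. Also $D_k\le-kB$.
\item[(III)] We have $h=\min(\max(H_r,0),r)$, so $h(n+kr)-h(n)\le A_{p,q}(r,kr)$. If $(k+1)r\le p+q$, then equality holds for some $n$, because then $G^{r,kr}(n)=h(n)-h(n-kr)$ for $0\le n<pq$.
\end{enumerate}

\subsection{Arbitrary $r$}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
(a) By (I) and (II), the knot is an L-space knot for $s=1$ if $B\ge-1$, and for all $s>0$ if $B\ge0$. By (II), the condition of Theorem~\ref{thm:main}(c) holds for $m\ge N_0/r$ if $B\ge0$, and for all $m$ if $B\ge1$.

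\smallskip
(c) Suppose that $T(p,q;r,s)$ is an L-space knot with $s\le-2$. By Theorem~\ref{thm:main}(b), $h(n+r)-h(n)\le1$ for all $n$. Taking $n=-1$ shows that $r\le q$. Then (III) gives $\wt r=A\le1$, so $r$ is a remainder.

If $r=q$, the knot is $T(p+qs,q)$, which is an L-space knot exactly when $p+qs\ge-1$. Let $r=\rho_i$ with $1\le i<\ell$. By (III) and Lemma~\ref{lem:rem}(b), the criterion holds when $|s|\le a_i+1$. For $k=a_i+1$ we have $(k+1)r<\rho_{i-1}+2\rho_i\le p+q$. So by (III) and Lemma~\ref{lem:rem}(a), $h(n+kr)-h(n)=2$ for some $n$, and the criterion fails when $|s|>a_i+1$.

Now suppose that $T(p,q;r,-1)$ is an L-space knot, so that $h(n+r)-h(n)\le2$ for all $n$. Taking $n=-1$ shows that $r\le\min(p,2q)$, and hence $2r\le p+2q$. Let $0\le n<pq$. If $n\ge2r-p-q$, then $G^{r,r}(n)=h(n)-h(n-r)\le2$. Otherwise $n<q$, so $H_r(n)\le1$. By~\eqref{eq:nu}, the only negative value of $\nu$ on $(-p-2q,\infty)$ is $\nu(-p-q)=-1$, so $H_r(n-r)\ge-1$. Thus $G^{r,r}(n)\le2$ again, and $A\le2$.

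\smallskip
(b) If $B\le-1$, then $h(n+r)-h(n)=B$ for some $n$ by (I), and necessarily $0\le n<n+r<N_0$. So Theorem~\ref{thm:main} excludes all mirrors. Since $D_1=-B$, (I) excludes $s\ge2$ if $B\le-2$, and $s=1$ if $B\le-3$. Finally $A\ge-B$ by Lemma~\ref{lem:E}(a). So (c) excludes $s\le-2$ if $B\le-2$, since remainders have weight $1$, and it excludes $s=-1$ if $B\le-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Let $x$ be the least nonnegative residue of $r$ modulo $q$. By~\eqref{eq:claim}, Lemma~\ref{lem:E}(a), and~\eqref{eq:W}, we have $\wt x\ge\wt{r_q}$. Hence
\[
B=\lfloor r/q\rfloor+\wt x-\wt{p-r}-\wt{r_q}\ge\lfloor r/q\rfloor-\wt{p-r}\ge1,
\]
and Theorem~\ref{thm:AB}(a) applies. If $2r\ge p+q^2$, then $\wt{p-r}\le\lfloor(p-r)/q\rfloor+q-1<\lfloor r/q\rfloor$.
\end{proof}

\subsection{The range $r<q$}
For $r<q$, Proposition~\ref{prop:weight} and Lemma~\ref{lem:E}(a) give
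\begin{equation}\label{eq:D}
D_1=\wt{r_q}\ge1,\qquad D_k\le W_{q,p}(r,kr)=W_{q,p}(r_q,kr_q)\le A_{p,q}(r_q,kr_q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Since $B\le-1$, parts (b) and (c) of Theorem~\ref{thm:AB} settle the mirrors and the case $s\le-2$. So let $s\ge2$.

By (I) and~\eqref{eq:D}, it is necessary that $\wt{r_q}=1$, that is, $r_q=\rho_i$ for some $i\ge1$. If $r_q\in\{1,\rho_1,q-\rho_1\}$, then $D_k\le1$ for all $k$ by Lemma~\ref{lem:range}, and every $s>0$ occurs. This is case (1).

Assume from now on that $x=r_q=\rho_i$ is none of these three numbers, and write $Q=\rho_{i-1}$, $a=a_i$, and $\rho=\rho_1$. Then $2\le i<\ell$, and $a_1\ge2$ if $i=2$. It follows that
\begin{equation}\label{eq:room}
q\ge2Q+x>3x,\qquad q\ge Q+\rho,\qquad (a+2)x<Q+2x<q .
\end{equation}
By~\eqref{eq:D} and Lemma~\ref{lem:rem}, we have $D_k\le1+k/(a+1)$ for all $k$. So every $s\le a+1$ occurs, and $D_k\le1$ for $k\le a$. By (I), no larger $s$ occurs if $D_{a+1}=2$, while all $s>0$ occur if $D_k\le1$ for every $k$.

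Since $(a+2)x<q$, Lemmas~\ref{lem:step} and~\ref{lem:rem}(a) give
\[
W_{q,p}(x,(a+1)x)=A_{q,\rho}(x,(a+1)x)=A_{p,q}(x,(a+1)x)=2 .
\]
If $r=x$, then $E_{p,q}(r,(a+1)r)=0$ by Lemma~\ref{lem:E}(c), so $D_{a+1}=2$. This is case (2).

It remains to treat $r=q-x$. Fix $k\ge a+1$, and put $f=f_{q,p}^{r,kr}$. By~\eqref{eq:add}, $f(n)-f(n-p)=f_{q,p}^{r,p}(n)-f_{q,p}^{r,p}(n-kr)$. So~\eqref{eq:xp} gives
\begin{equation}\label{eq:jump}
f(n)-f(n-\rho)=[n\in I_+]-[n\in I_-],
\end{equation}
where
\[
I_+=[-(k+1)x,\,-kx)+q\Z,\qquad I_-=[-x,\,0)+q\Z .
\]
The interval in Lemma~\ref{lem:E}(c) is $[-L,0)$, where
\[
L=p+q-(k+1)r=(a_0-k)q+\rho+(k+1)x .
\]

\emph{Suppose that $a_0>a$}, and take $k=a+1$. The function $f$ is not constant, and $\rho$ generates $\Z/q$. So $f$ attains its maximum at some $n$ with $f(n)>f(n-\rho)$, and then $n\in I_+$. Since $L>(k+1)x$, we may take $n\in[-L,0)$. Lemma~\ref{lem:E}(c) gives $E_{p,q}(r,kr)=0$, so $D_{a+1}=2$.

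\emph{Suppose that $a_0\le a$}, and assume for a contradiction that $D_k\ge2$. By Lemmas~\ref{lem:range} and~\ref{lem:E}(a), we have $W_{q,p}(x,kx)=2$ and $E_{p,q}(r,kr)=0$. Choose $n\in[kr-p,kr)$ minimizing $f_{p,q}^{r,kr}$. Note that $n\ge-L$, since $r<q$. By Lemma~\ref{lem:E}(b), $H_r(n)=0$ and $n$ maximizes $f$.

If $n\ge0$, then $H_r(n)=0$ shows that $(n-r,n]$ contains no multiple of $q$, so $n\in I_-$. Since $n$ maximizes $f$, \eqref{eq:jump} forces $n\in I_+$ as well. Then $kx\equiv\pm y\pmod q$ for some $0\le y<x$. But then $W_{q,p}(x,kx)\le A_{p,q}(x,y)\le1$ by Lemma~\ref{lem:rem}(a), a contradiction.

Hence $-L\le n<0$. When $a_0=a$ and $k=a+1$, \eqref{eq:room} gives
\[
L=\rho+(a+2)x-q<2x<r .
\]
In every other case $L$ is smaller than this by at least $r$, and so it is negative. Thus $a_0=a$ and $k=a+1$, and $I_+$ and $I_-$ are disjoint by~\eqref{eq:room}. If $n\ge-x$, then $n\in I_-$ and $f(n)<f(n-\rho)$. If $n<-x$, then
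\[
-(k+1)x\le n+\rho-q<-x-Q<-kx,
\]
so $n+\rho\in I_+$ and $f(n)<f(n+\rho)$. Either way $n$ does not maximize $f$. This contradiction shows that $D_k\le1$ for all $k$, and completes case (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By (I) and~\eqref{eq:D}, the two conditions are the inequalities $D_k\le k+1$ for $k=1,2$. If $\wt{r_q}\le2$, then $r_q$ is a signed sum of at most two of $\rho_1,\dots,\rho_\ell$. Subadditivity and Lemma~\ref{lem:range} then give $D_k\le4$ for all $k$, so the inequalities for $k\ge3$ hold as well.

For the last statement, we may assume $\wt{r_q}=2$. If $p\equiv\pm1\pmod q$, then $\wt{r_q}=r_q$, and $D_2\le2W_{q,p}(1,4)\le2$. Suppose instead that $a_i\ge4$ for all $i\ge1$. Write $r_q=\rho_i\pm\rho_j$, where $\rho_i$ is a remainder nearest to $r_q$. Then $i\ge1$ and $\rho_j\le\rho_i$, so $2r_q\le4\rho_i\le\rho_{i-1}$. Hence $W_{q,p}(\rho_i,2r_q)\le1$, by Lemma~\ref{lem:rem}(a) if $i<\ell$ and by Lemma~\ref{lem:range} if $i=\ell$. Therefore $D_2\le1+2$.
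\end{proof}

\begin{remark}
For the knots $T(2n+1,2n;3n,s)$ with $n\ge2$ we find $A=n+1$ and $B=2-n$. Theorem~\ref{thm:AB} then rules out L-space surgeries for $s<0$ when $n\ge3$, for $s\ge2$ when $n\ge4$, and for $s=1$ when $n\ge5$. These are exactly the three ranges in which Adnan and Park~\cite{AdnanPark3} exhibit a coefficient $\pm2$ in the Alexander polynomial. The non-L-space statements of~\cite{Bryant} for $p\equiv-1\pmod q$ and for $T(p,p-1;3,-p)$ are special cases of Theorem~\ref{thm:list}.
\end{remark}

\section{Questions}\label{sec:questions}

\begin{question}
Can the solutions of the inequalities in Theorem~\ref{thm:main} be listed in the manner of Theorem~\ref{thm:list} in the remaining cases? These are $s=\pm1$, and $r>q$ with $-1\le B\le0$.
\end{question}

\begin{question}
Let $s>0$, and suppose that the nonzero coefficients of $\Delta_{T(p,q;r,s)}$ are $\pm1$ and alternate in sign. Must $T(p,q;r,s)$ be an L-space knot?
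\end{question}

\begin{question}
If $B\le-3$ and $s\ne0$, no nontrivial surgery on $T(p,q;r,s)$ is an L-space. Can one construct a co-orientable taut foliation on each of these surgeries from an integer $n$ with $h(n)-h(n+r)\ge3$?
\end{question}

\end{document}
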